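\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{say}[theorem]{}
\numberwithin{equation}{theorem}

\newcommand{\cO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ft}{\mathfrak t}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Gm}{\mathbb G_m}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ord}{ord}

\title{On the Mather--Yau theorem in characteristic $p$}
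\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be an isolated hypersurface singularity of corank $r\geq 1$ and Tjurina number $\tau$, over an algebraically closed field of characteristic $p>0$. We show that the automorphism group scheme of its Tjurina algebra is smooth once $p>2(r\tau)^3$. We deduce that, in this range, the Tjurina algebra determines the singularity, as Mather and Yau proved over $\mathbb C$ in 1982. We also deduce that the contact orbit map is separable and that Saito's criterion for quasi-homogeneity holds. The exponent of $\tau$ cannot be taken less than $2$, and $3$ is optimal if $s^3-4s-2$ has infinitely many prime values.
\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $k$ is an algebraically closed field whose characteristic $p$ is positive, and $\cO=k[[x_1,\dots,x_n]]$ has maximal ideal $\m$.

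In \cite{MY}, Mather and Yau proved that an isolated complex hypersurface singularity $f=0$ of given dimension is determined by its Tjurina algebra $T(f)$, the quotient of the ambient local ring by $f$ and the Jacobian ideal $J(f)$. In \cite{Sa}, Saito proved that $f$ lies in $J(f)$ exactly when it is quasi-homogeneous in suitable coordinates. Both theorems fail in characteristic $p$. For instance, $x^{p+1}+y^{p+1}$ and $x^p+x^{p+1}+y^{p+1}$ have the same Tjurina algebra and different multiplicities.

In \cite{GP1}, Greuel and Pham gave a substitute for the first theorem, valid for all $p$. They replace $T(f)$ by the larger algebra $\cO/(f,\m^NJ(f))$, where one may take $N=2\tau$ and $\tau=\dim T(f)$. Kerner \cite{Ke} strengthened and extended this result; see \cite{Gr} for a recent account of the subject. In \cite{GP2}, Greuel and Pham showed that the orbit map of the contact group can be inseparable, and gave algorithms which decide this case by case. There remains the problem of saying for which $p$ the classical statements themselves are true. For fixed $n$ and $\tau$, finite determinacy and the Lefschetz principle give them for all large $p$, but we know of no explicit bound in the literature.

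In this paper we prove that $p>2(r\tau)^3$ suffices, where $r\leq n$ is the corank of $f$ (read $r=1$ if the corank is $0$). This bound gives the Mather--Yau theorem (\ref{MY}), the separability of the orbit map (\ref{separable}) and Saito's theorem (\ref{saito}). It can be replaced by a bound $\tau^{3+o(1)}$ which does not involve the dimension (\ref{dimensionfree}). One might expect a bound linear in $\tau$ to be enough. It is not: for every $\epsilon>0$, all three statements have counterexamples with $\tau$ arbitrarily large and $p>\tau^{2-\epsilon}$. They have counterexamples with $p$ of the order of $\tau^3$ whenever $s^3-4s-2$ is prime (\ref{sharp}). Thus the optimality of the exponent $3$ is conditional on one case of Bunyakovsky's conjecture. Everything else is unconditional.

The main step is a smoothness theorem (\ref{smooth}) for the automorphism group scheme of $T(f)$. This group scheme is infinitesimally saturated in the sense of \cite{De} and \cite{BDP}. As in the structure theorems of those papers, nilpotent elements of the Lie algebra are integrated by the truncated exponential, and only a part of multiplicative type is left. Here that part consists of gradings by $\mathbb Z/p$, and we have to lift them to gradings by $\mathbb Z$. In Section 2, we use the symmetry of the Hessian to decompose them into gradings of a special form. In Section 3, we show that the weights of such a grading come from rational numbers with a small common denominator (\ref{weights}). Sections 4 and 5 contain the applications.

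\section{Derivations and infinitesimal saturation}

\begin{say}\label{notation}
For $f$ in $\cO$, put $J(f)=(\partial_1f,\dots,\partial_nf)$. The Milnor algebra $M(f)=\cO/J(f)$ has dimension $\mu$, and the Tjurina algebra $T(f)=\cO/(f,J(f))$ has dimension $\tau$. Two series $f,g$ are \emph{right equivalent} if $g=\varphi(f)$ for an automorphism $\varphi$ of $\cO$. They are \emph{contact equivalent} if $g=u\varphi(f)$ with $u$ a unit. We use three standard facts, in which $f\in\m^2$.
\begin{enumerate}
\item[(1)] \emph{Splitting.} If $p\neq2$, then $f$ is right equivalent to $f'(x_1,\dots,x_r)+x_{r+1}^2+\dots+x_n^2$ with $f'$ of order at least $3$. The integer $r$ is the corank of $f$. The Milnor and Tjurina algebras of $f$ are isomorphic to those of $f'$.
\item[(2)] \emph{Determinacy} \cite[Theorem 3]{BGM}. If $\tau$ is finite and $g-f\in\m^{2\tau+1}$, then $g$ is contact equivalent to $f$. If $\mu$ is finite and $g-f\in\m^{2\mu+1}$, then $g$ is right equivalent to $f$.
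\item[(3)] \emph{Lifting} \cite[Lemma 1.23]{GLS}. An isomorphism between two quotient algebras of $\cO$ is induced by an automorphism of $\cO$.
\end{enumerate}
\end{say}

\begin{say}\label{setting}
Fix $f\in\m^2$. Let $I$ be either $(f,J(f))$ (the \emph{Tjurina case}) or $J(f)$ (the \emph{Milnor case}). Suppose that $A=\cO/I$ has finite dimension $\ell$, so that $\m^\ell\subset I$.

Put $\Omega=\bigoplus\cO\,dx_i$, and identify derivations of $\cO$ with linear forms on $\Omega$. Every derivation of $A$ is induced by a derivation of $\cO$ which preserves $I$, unique up to a derivation with values in $I$. The map $I\to\Omega/I\Omega$ induced by $d$ is $\cO$-linear. Its kernel is the ideal
\[
\Delta=\{h\in I\mid dh\in I\Omega\}.
\]
In both cases $I$ is generated by the $\partial_if$ and one element of $\Delta$, namely $f$ or $0$.
\end{say}

\begin{assumption}\label{bound}
We have $p>2(r\ell)^3$, where $r$ is the corank of $f$, replaced by $1$ if it is $0$.
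\end{assumption}

This assumption is in force for the rest of the section. Let $\Aut(A)$ be the automorphism group scheme of the $k$-algebra $A$. Its Lie algebra is $\Der(A)$.

\begin{theorem}\label{smooth}
Under \ref{bound}:
\begin{enumerate}
\item[\rm(1)] The group scheme $\Aut(A)$ is smooth.
\item[\rm(2)] Its identity component fixes every element of $A$ which is killed by all derivations.
\end{enumerate}
\end{theorem}

Let $H$ be the reduced subgroup of $\Aut(A)$ formed by the automorphisms which fix the elements in (2). Both assertions follow if we show that $\Lie(H)=\Der(A)$. The proof of this ends in \ref{completion}.

\begin{lemma}\label{derivations}
Let $\xi=\sum\xi_j\partial_j$ be a derivation of $\cO$. If $d(\xi f)\in I\Omega$, then $\xi$ preserves $I$. If $\xi$ preserves $I$, then all the $\xi_j$ lie in $\m$.
\end{lemma}

\begin{proof}
We have $\xi f\in I$ and $\xi(\partial_if)=\partial_i(\xi f)-\sum_j\partial_i(\xi_j)\partial_jf$, which gives the first claim. For the second, let $a$ be minimal with $x_j^a\in I$, so that $1\leq a\leq\ell<p$. Then $ax_j^{a-1}\xi_j\in I$, and $\xi_j$ cannot be a unit.
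\end{proof}

The next lemma is the infinitesimal saturation of $\Aut(A)$ in $\mathrm{GL}(A)$ (cf.\ \cite[Definition 2.4]{BDP}).

\begin{lemma}\label{nilpotent}
Every nilpotent derivation $\xi$ of $A$ lies in $\Lie(H)$.
\end{lemma}

\begin{proof}
Put $\exp(t\xi)=\sum_{i<p}t^i\xi^i/i!$. Since $\xi^\ell=0$ and $2\ell-2<p$, a product $\xi^i(a)\xi^j(b)$ vanishes when $i+j\geq p$. By the Leibniz rule, the unipotent map $\exp(t\xi)$ is multiplicative. It fixes the kernel of $\xi$. So $t\mapsto\exp(t\xi)$ is a morphism from the affine line to $H$, with tangent vector $\xi$ at $0$.
\end{proof}

\begin{say}\label{toral}
The theorem depends only on $A$, and is trivial for $A=k$. By \ref{notation}(1) we may assume, for the rest of its proof, that
\[
f\in\m^3,\qquad n=r\geq1 .
\]
Then $I\subset\m^2$ and $\ell\geq n+1$.

We recall some facts on restricted Lie algebras \cite[Chapter 2]{SF}. The semi-simple and nilpotent parts of a derivation of $A$ are derivations. A semi-simple derivation lies in a maximal torus $\ft$ of $\Der(A)$, that is, a maximal commutative restricted subalgebra consisting of semi-simple elements. Such a $\ft$ is spanned over $k$ by the $\Fp$-vector space $\ft_0=\{\theta\in\ft\mid\theta^p=\theta\}$. By \ref{nilpotent}, it suffices to fix $\ft$ and to prove that $\ft_0\subset\Lie(H)$.

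The action of $\ft_0$ grades $A$ by the finite group $\Lambda=\Hom(\ft_0,\Fp)$. The maximal ideal of $A$ is graded, by \ref{derivations}. After a change of coordinates, the classes of the $x_i$ are homogeneous. This grades $\cO$ and $\Omega$. Each $\theta$ in $\ft$ is then induced by a unique diagonal derivation $\sum w_ix_i\partial_i$ of $\cO$, which we again call $\theta$. The ideals $I$ and $\Delta$ are graded.
\end{say}

\begin{definition}
A \emph{gradient system} is a family $g_1,\dots,g_n$ of elements of $I$ whose classes generate the $\cO$-module $I/\Delta$.
\end{definition}

The $\partial_if$ form a gradient system, but they need not be homogeneous.

\begin{lemma}\label{systems}
The module $I/\Delta$ cannot be generated by fewer than $n$ elements. For any gradient system $(g_i)$:
\begin{enumerate}
\item[\rm(1)] For each $i$, some monomial $x_i^a$ with $2\leq a\leq\ell$ occurs in one of the $g_j$.
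\item[\rm(2)] The ideal $\fa=(g_1,\dots,g_n)$ has colength at most $n\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\sum\xi_j\partial_jf\in\Delta$, then all the $\xi_j$ are in $\m$ by \ref{derivations}. So the $\partial_jf$ generate $I/\Delta$ minimally.

Let $\gamma:\cO\to k[[z]]$ be an arc on which $I$ has order $o<p$. For $h\in\Delta$, the derivative of $\gamma(h)$ has order at least $o$, by the chain rule. As $\gamma(h)$ has order at least $o$ and $p\nmid o$, it follows that
\begin{equation}\label{arc}
\ord_\gamma(h)>\ord_\gamma(I)\qquad(h\in\Delta).
\end{equation}
On the $i$-th coordinate axis, the order of $I$ lies between $2$ and $\ell$. By \eqref{arc} it is attained by one of the $g_j$. This proves (1).

The $g_i$ are linearly independent in $I/\m I$, which has dimension at most $n+1$. Hence $I=\fa+(h)$ for some $h\in\Delta$. Any $n$ general linear combinations of generators of an $\m$-primary ideal generate a reduction of it \cite[Chapter 8]{HS}. After a linear change of the $g_i$, which does not alter $\fa$, we thus have a reduction of $I$ of the form
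\[
\fa_0=(g_1,\dots,g_{n-1},g_n-\lambda h),\qquad\lambda\in k .
\]
By the Brian\c con--Skoda theorem for regular local rings \cite{LS}, $I^n\subset\fa_0$. As in \cite{Liu}, the powers of $h$ then filter $\cO/\fa_0$ by $n$ cyclic $A$-modules, so $\dim\cO/\fa_0\leq n\ell<p$.

The ring $C=\cO/(g_1,\dots,g_{n-1})$ is Cohen--Macaulay of dimension one. For $u\in\m$ we therefore have $\dim C/uC=\sum_\gamma m_\gamma\ord_\gamma(u)$, where $\gamma$ runs over the normalized branches of $C$ and the $m_\gamma$ are their multiplicities. Since $\fa_0$ is a reduction of $I$, on each branch
\[
\ord_\gamma(I)=\ord_\gamma(g_n-\lambda h)\leq\dim\cO/\fa_0<p .
\]
By \eqref{arc}, $g_n$ and $g_n-\lambda h$ have the same order on each branch. Hence $\fa$ and $\fa_0$ have the same colength.
\end{proof}

\begin{say}
By a \emph{pair} we mean an $A$-linear map $P\to F$ of degree $0$ between $\Lambda$-graded free $A$-modules of rank at most $n$. A morphism of pairs is a commutative square of $A$-linear maps, not necessarily homogeneous. The spaces of morphisms are $\Lambda$-graded. The dual of $Y=(P\to F)$ is $Y^\vee=(F^\vee\to P^\vee)$. A non-zero pair is \emph{graded indecomposable} if its only idempotent endomorphisms of degree $0$ are $0$ and $1$. As $A$ is local, every pair is a direct sum of such pairs.

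For gradings by $\mathbb Z$, statements like the following go back to \cite{GG}. The nilpotence of elements of non-zero degree is the general linear case of \cite[Corollary 3.3]{BDP}; see also \cite[Lemma 2.12]{De}.
\end{say}

\begin{lemma}\label{indecomposable}
A graded indecomposable pair has a local endomorphism ring. If two such pairs are isomorphic, there is a homogeneous isomorphism between them.
\end{lemma}

\begin{proof}
Let $Y=(P\to F)$ be graded indecomposable. By Fitting's lemma, the degree $0$ part of $\End(Y)$ is local. Let $u$ be homogeneous of degree $\lambda\neq0$. For any $\chi\in\Lambda$ the degrees $\chi,\chi+\lambda,\dots,\chi+(p-1)\lambda$ are distinct. Since $n<p$, they cannot all occur in $P/\m P$, nor in $F/\m F$. So $u$ is nilpotent modulo $\m$, hence nilpotent.

The non-invertible homogeneous elements therefore span an ideal of codimension one in $\End(Y)$. This ideal is spanned by nilpotent elements, so it is nilpotent by Wedderburn's theorem. Thus $\End(Y)$ is local.

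Let $u=\sum u_\lambda:Y\to Y'$ be an isomorphism with inverse $\sum v_{\lambda'}$. As $\sum v_{\lambda'}u_\lambda=1$, some $v_{\lambda'}u_\lambda$ is invertible. Then $u_\lambda$ is injective, and bijective by a count of dimensions.
\end{proof}

\begin{proposition}\label{blocks}
Every $\theta\in\ft_0$ is a sum of elements $\eta\in\ft_0$ with the following property. In suitable homogeneous coordinates, $\eta=\sum w_ix_i\partial_i$, and there are $\delta\in\Fp$, $\kappa_i\in\{0,1\}$ and a gradient system $(g_i)$ such that
\begin{equation}\label{special}
\eta(g_i)=(\kappa_i\delta-w_i)\,g_i\qquad(1\leq i\leq n).
\end{equation}
\end{proposition}

\begin{proof}
Put $F=\Omega/I\Omega$, and view $I/\Delta$ as a graded submodule of $F$ by means of $d$. A minimal homogeneous system of generators of $I/\Delta$ gives a pair $X=(P\to F)$, with $P$ of rank $n$. The $\partial_if$ are also minimal generators. So, gradings apart, $X$ is isomorphic to the map $A^n\to A^n$ given by the Hessian matrix of $f$. This matrix is symmetric, and hence $X\simeq X^\vee$.

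\smallskip\noindent\emph{Decomposition of $X$.} Write $X$ as a sum of graded indecomposable pairs. By \ref{indecomposable} and the Krull--Schmidt theorem, each isomorphism class occurs as often as its dual. We can therefore group the summands as $X=\bigoplus_bX_b$, where each $X_b=(P_b\to F_b)$ is either one self-dual summand, or a sum $Y\oplus Y'$ of two summands with $Y\simeq Y'^\vee$. In both cases there is a homogeneous isomorphism $X_b\to X_b^\vee$. In the first case this is \ref{indecomposable}. In the second, take the sum of a homogeneous isomorphism $Y\to Y'^\vee$ and its transpose, which has the same degree.

Thus $P_b$ is isomorphic to $F_b^\vee$ up to a shift of degrees. After a linear change of coordinates which respects degrees, there is a partition $\{1,\dots,n\}=\coprod B_b$ such that the $dx_i$, $i\in B_b$, give a basis of $F_b/\m F_b$. Then, for some $\delta_b\in\Lambda$, the module $P_b$ has a basis with degrees $\delta_b-\deg x_i$, $i\in B_b$. Lift the images of these basis elements to homogeneous elements $g_i$ of $I$. They form a gradient system. Lift homogeneous bases of the $F_b$ to get a graded decomposition $\Omega=\bigoplus\Omega_b$, with projections $\pi_b$. We have
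\begin{equation}\label{adapted}
\deg g_i=\delta_b-\deg x_i,\qquad dx_i\in\Omega_b+\m\Omega,\qquad dg_i\in\Omega_b+I\Omega\qquad(i\in B_b).
\end{equation}

\noindent\emph{Decomposition of $\theta$.} View $\theta$ as a linear map $\Omega\to\m$, and put $\theta_b=\theta\circ\pi_b$. This is a derivation of $\cO$ of degree $0$ with values in $\m$, and $\theta=\sum\theta_b$. Fix $b$, and let $\kappa_i$ be $1$ for $i\in B_b$ and $0$ otherwise. By \eqref{adapted},
\begin{equation}\label{congruences}
\theta_b(x_i)\equiv\kappa_i\theta(x_i)\pmod{\m^2},\qquad
\theta_b(g_i)\equiv\kappa_i\theta(g_i)\pmod{\m I}.
\end{equation}
Also $\theta_b(\Delta)\subset\m I$. As $I=(g_1,\dots,g_n)+\Delta$, the derivation $\theta_b$ preserves $I$. It induces a derivation of $A$ of degree $0$, that is, one commuting with $\ft$.

For large $s$, the derivation $\theta_b^{p^s}$ is semi-simple on $A$. By maximality of $\ft$, it induces an element $\eta_b$ of $\ft$. The $x_i$ and $g_i$ are eigenvectors of $\theta$ with eigenvalues in $\Fp$, so \eqref{congruences} holds for $\theta_b^{p^s}$ in place of $\theta_b$. On $\cO$, the difference $\eta_b-\theta_b^{p^s}$ has values in $I\subset\m^2$, so it maps $\m$ into $\m^2$ and $I$ into $\m I$. Hence \eqref{congruences} holds for $\eta_b$ too.

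Being homogeneous, $x_i$ and $g_i$ are eigenvectors of $\eta_b$. Moreover $x_i\notin\m^2$ and $g_i\notin\m I$. The congruences for $\eta_b$ are therefore equalities. This shows that $\eta_b\in\ft_0$ and $\theta=\sum\eta_b$, and that $\eta_b$ satisfies \eqref{special} with $\delta=\delta_b(\theta)$.
\end{proof}

\section{Weights modulo $p$, and the end of the proof of \ref{smooth}}

The next statement concerns finite maps and does not involve $f$. Its proof perturbs an equivariant finite map by diagonal linear terms. A perturbation of this kind is used to count periodic points of holomorphic maps in \cite{Zh}.

\begin{proposition}\label{weights}
Let $g_1,\dots,g_n\in\m^2$ generate an ideal of finite colength $e$. Suppose that, for each $i$, a monomial $x_i^{a_i}$ with $a_i\leq D$ occurs in $g_{i^*}$, for some index $i^*$. Give $x_i$ a weight $w_i\in\Fp$, and suppose that $g_i$ is homogeneous of weight $\kappa_i\delta-w_i$, where $\delta\in\Fp$ and $\kappa_i\in\{0,1\}$. Assume that
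\[
p>e^2(nD+n+1).
\]
Then there are rational numbers $q_1,\dots,q_n$, with a common denominator $E\leq e^2$, such that $w_i=\delta q_i$ in $\Fp$. If $\delta\neq0$, they can be chosen so that
\begin{equation}\label{axes}
a_iq_i+q_{i^*}=\kappa_{i^*}\qquad\text{and}\qquad|q_i|\leq1\qquad(1\leq i\leq n).
\end{equation}
\end{proposition}

\begin{proof}
\emph{A finite free algebra.} Take three more sets of $n$ variables $y,s,t$, and put
\[
R=k[[s,t]],\qquad S=k[[x,y,s,t]]\big/\big(g_i(x)-s_iy_i,\ g_i(y)-t_ix_i\big)_{1\leq i\leq n}.
\]
The quotient $S/(s,t)S$ has dimension $\rho=e^2$. So the $2n$ relations, followed by the $s_i$ and $t_i$, form a regular sequence, and $S$ is a free $R$-module of rank $\rho$. It has a basis of monomials in $x$ and $y$.

Give $x_i,y_i,s_i,t_i$ the weights $w_i,-w_i,\kappa_i\delta,-\kappa_i\delta$. The relations are then homogeneous. For $\phi\in S$, the Cayley--Hamilton theorem for multiplication by $\phi$ reads
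\begin{equation}\label{CH}
\sum_{j=0}^{\rho}c_j\,\phi^{\rho-j}=0,\qquad c_0=1,\quad c_j\in R .
\end{equation}
If $\phi$ is homogeneous of weight $\lambda$, then $c_j$ is homogeneous of weight $j\lambda$. Indeed, up to sign it is the sum of the principal $j\times j$ minors of $\phi$ in a homogeneous basis.

\smallskip\noindent\emph{A valuation.} Order $\mathbb Q^2$ lexicographically. Give the monomial $s^\alpha t^\beta$ the value
\[
\Big(|\alpha|+|\beta|,\ \sum_i\kappa_i(\alpha_i-\beta_i)\Big)\in\mathbb Z^2 .
\]
For $c\neq0$ in $R$, let $\nu(c)=(\nu_1(c),\nu_2(c))$ be the least value of a monomial occurring in $c$. This defines a valuation, non-negative on $R$, and $\nu_1$ is the usual order. For $c\neq0$ in $R$,
\begin{equation}\label{nu}
|\nu_2(c)|\leq\nu_1(c),\qquad\text{and}\qquad\delta\,\nu_2(c)=\lambda\ \text{ if $c$ is homogeneous of weight }\lambda.
\end{equation}
Extend $\nu$ to an algebraic closure $\overline K$ of the fraction field $K$ of $R$, with values in $\mathbb Q^2$.

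\smallskip\noindent\emph{A point of $S$.} Consider the homomorphism $S\to k[[z]]$ given by
\[
x_i,y_i\mapsto z,\qquad s_i,t_i\mapsto g_i(z,\dots,z)/z .
\]
It is well defined and local because $g_i\in\m^2$. Apply it to \eqref{CH} for $\phi=x_1\cdots x_n$. The first term becomes $z^{n\rho}$, and it must cancel against the others. So for some $j\geq1$ the image of $c_j$ has order at most $nj$, and a fortiori $\nu_1(c_j)\leq nj$. It follows that one of the roots in $\overline K$ of the characteristic polynomial of $\phi$ has $\nu_1\leq n$.

This root is $\sigma(\phi)$ for an $R$-algebra homomorphism $\sigma:S\to\overline K$. In particular no $\sigma(x_i)$ vanishes. Write $\nu(\sigma(x_i))=(o_i,q_i)$. Since $S$ is integral over $R$,
\begin{equation}\label{orders}
o_i\geq0,\qquad o_1+\dots+o_n\leq n .
\end{equation}
The field generated by $\sigma(S)$ has degree at most $\rho$ over $K$. Its ramification index $E$ is therefore at most $\rho<p$, and all the $Eq_i$ are integers.

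\smallskip\noindent\emph{The weights.} Let $\phi=x^m$ be a monomial of weight $\lambda$, and write $\nu(\sigma(\phi))=(o,q)$. Thus $o=\sum m_io_i$ and $q=\sum m_iq_i$. In the image of \eqref{CH} under $\sigma$, the least valuation of a term is attained for at least two indices $j<j'$. Hence
\begin{equation}\label{slope}
(j'-j)\,q=\nu_2(c_{j'})-\nu_2(c_j).
\end{equation}
Comparing these two terms with the term of index $0$, we also get
\begin{equation}\label{small}
\nu_1(c_j)\leq jo,\qquad\nu_1(c_{j'})\leq j'o .
\end{equation}
As $0<j'-j<p$, \eqref{nu} and \eqref{slope} give $\delta q=\lambda$ in $\Fp$. For $\phi=x_i$, this says that $w_i=\delta q_i$.

Now suppose $\delta\neq0$. Take $\phi=x_i^{a_i}x_{i^*}$, which has weight $\kappa\delta$ with $\kappa=\kappa_{i^*}$. By \eqref{orders}, $o\leq n(D+1)$. By \eqref{nu} and \eqref{small}, the integer $\nu_2(c_j)-j\kappa$ is divisible by $p$, and its absolute value is at most
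\[
\rho(o+1)\leq e^2(nD+n+1)<p .
\]
So $\nu_2(c_j)=j\kappa$, and likewise $\nu_2(c_{j'})=j'\kappa$. Then \eqref{slope} gives $q=\kappa$, which is the equation in \eqref{axes}.

Finally, choose $i$ with $|q_i|$ maximal. As $a_i\geq2$, that equation gives $2|q_i|\leq1+|q_i|$.
\end{proof}

\begin{say}\label{completion}
\emph{End of the proof of \ref{smooth}.} We keep the notation of \ref{toral}. It remains to show that an element $\eta$ as in \ref{blocks} lies in $\Lie(H)$. By \ref{systems}, its gradient system satisfies the hypotheses of \ref{weights} with $e\leq n\ell$ and $D=\ell$. Indeed $\ell\geq n+1$, so that
\[
e^2(n\ell+n+1)\leq2(n\ell)^3<p .
\]
If $\delta=0$, then all the $w_i$ vanish and $\eta=0$. Otherwise put $\omega_i=Eq_i$. These are integers with $|\omega_i|\leq e^2$, and $\omega_i=(E/\delta)w_i$ in $\Fp$.

Take two monomials of degree less than $\ell$ with the same weight in $\Fp$. Their $\omega$-degrees are congruent modulo $p$ and differ by less than $2\ell e^2<p$. Hence they are equal.

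Now $I/\m^\ell$ is spanned by eigenvectors of $\eta$. It is therefore stable under the action of $\Gm$ on $\cO/\m^\ell$ with weights $\omega_i$, and $\Gm$ acts on $A$. Comparing a monomial of weight $0$ with the monomial $1$, we see that $\Gm$ fixes the kernel of $\eta$ in $A$. We obtain a homomorphism $\Gm\to H$ with tangent vector $(E/\delta)\eta$. Thus $\eta\in\Lie(H)$. \qed
\end{say}

\begin{remark}\label{dimensionfree}
An ideal generated by $n$ elements of $\m^2$ has colength at least $2^n$. The bound $\dim\cO/\fa_0\leq n\ell$ in the proof of \ref{systems}, applied to the $\partial_if$, needs no assumption on $p$. So for odd $p$ and corank $r\geq1$ we have $2^r\leq r\ell$, and $r=O(\log\ell)$. Assumption \ref{bound} is thus satisfied when $p>C(\ell\log2\ell)^3$, for an absolute constant $C$.
\end{remark}

\begin{example}\label{cusp}
Let $a,b,c$ be integers with $4\leq a,b,c<p$, and put
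\[
g=x^a+y^b+z^c+xyz,\qquad Q=abc-ab-bc-ca>0 .
\]
The ideal $J=J(g)$ is generated by $yz+ax^{a-1}$, $zx+by^{b-1}$ and $xy+cz^{c-1}$.

\smallskip\noindent(1) \emph{We have $\mu\leq a+b+c-1$. The ideal $(g,J)$ equals $J$ if $p\mid Q$, and $J+(xyz)$ otherwise.}

Using the three generators in turn, we find $x^2y\equiv-abc\,x^2y\cdot x^{a-3}y^{b-3}z^{c-3}$ modulo $J$. So $x^2y\in J$, and the same holds for the five similar monomials. Also $ax^a\equiv by^b\equiv cz^c\equiv-xyz$. Hence $M(g)$ is spanned by $1$, $xyz$ and the positive powers of $x,y,z$ with exponents less than $a,b,c$ respectively. Moreover $g\equiv(Q/abc)\,xyz$.

\smallskip\noindent(2) \emph{The automorphisms of $T(g)$ act on $\m/\m^2$ through a finite group.}

They preserve the span of $yz,zx,xy$ in $\m^2/\m^3$, so the identity component of the reduced automorphism group acts diagonally on $\m/\m^2$. It is then enough to show that any action of $\Gm$ on $T(g)$ is trivial on $\m/\m^2$.

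Choose coordinates $X,Y,Z$, congruent to $x,y,z$ modulo $\m^2$, whose classes are homogeneous of weights $\alpha,\beta,\gamma\in\mathbb Z$. The ideal $(g,J)$ contains homogeneous elements $h_1,h_2,h_3$ with quadratic parts $YZ,ZX,XY$. They are congruent to $\partial_xg,\partial_yg,\partial_zg$ modulo $\m J+(xyz)$. Substitute $Y=XY'$ and $Z=XZ'$ in $h_2$ and $h_3$, and divide by $X^2$. The implicit function theorem shows that there is a unique smooth curve, tangent to the $x$-axis, on which $h_2=h_3=0$. By uniqueness it is stable under $\Gm$.

On this curve, let $o$ be the order of $J$, and let $v\geq2$ be the smaller of the orders of $y$ and $z$. The smaller of the orders of $\partial_yg$ and $\partial_zg$ is $v+1$. So $o\leq v+1$, and $yz$ has order greater than $o$. The elements of $\m J+(xyz)$ therefore have order greater than $o$, and so do $\partial_yg$ and $\partial_zg$, since $h_2=h_3=0$. Hence $h_1$ and $\partial_xg$ have order $o$, and $o=a-1$.

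Comparing weights gives $\beta+\gamma=(a-1)\alpha$. By symmetry, $a\alpha=b\beta=c\gamma=\alpha+\beta+\gamma$. As $Q\neq0$, this forces $\alpha=\beta=\gamma=0$.

\smallskip\noindent(3) \emph{If $p\mid Q$, then $\Aut(T(g))$ is not smooth.}

In this case $\xi=a^{-1}x\partial_x+b^{-1}y\partial_y+c^{-1}z\partial_z$ satisfies $\xi g=g$. It induces a derivation of $T(g)$ which acts non-trivially on $\m/\m^2$. By (2), this derivation is not tangent to the reduced group.
\end{example}

\section{Statements of Mather--Yau type}

\begin{say}
We return to the setting of \ref{setting}, with $f\in\m^2$. Fix $N\geq2\ell$ and put $\cO_N=\cO/\m^{N+1}$. Then $\m^N\subset\m I$ and $\m^{N+1}\subset\Delta$. Let $\mathcal R_N$ be the smooth group of automorphisms of $\cO_N$ which preserve $\m$, and let $\mathcal K_N=\cO_N^\times\rtimes\mathcal R_N$ be the contact group. Let $G\subset\mathcal R_N$ be the scheme-theoretic stabilizer of $I/\m^{N+1}$.
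\end{say}

\begin{lemma}\label{stabilizer}
Under \ref{bound}, the group scheme $G$ is smooth.
\end{lemma}

\begin{proof}
Put $c=n\dim(I/\m^{N+1})$. By \ref{notation}(3), the homomorphism $G\to\Aut(A)$ is surjective on $k$-points. Its kernel consists of the automorphisms $\varphi$ with $\varphi(x_i)\equiv x_i$ modulo $I$, so it has dimension $c$. The kernel of $\Lie(G)\to\Der(A)$ also has dimension $c$. By \ref{smooth}(1),
\[
\dim\Lie(G)\leq\dim\Der(A)+c=\dim\Aut(A)+c=\dim G. \qedhere
\]
\end{proof}

With smoothness in hand, we can use an open orbit argument, as is done in characteristic zero (cf.\ \cite{MY}, \cite{GH}).

\begin{theorem}\label{MY}
Let $f\in\m^2$ and $g\in\m$, and let $r$ be the corank of $f$, replaced by $1$ if it is $0$.
\begin{enumerate}
\item[\rm(1)] Suppose that $f$ has finite Tjurina number $\tau$ and that $p>2(r\tau)^3$. Then $f$ and $g$ are contact equivalent if and only if the $k$-algebras $T(f)$ and $T(g)$ are isomorphic.
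\item[\rm(2)] Suppose that $f$ has finite Milnor number $\mu$ and that $p>2(r\mu)^3$. Then $f$ and $g$ are right equivalent if and only if some isomorphism of $k$-algebras $M(f)\to M(g)$ takes the class of $f$ to the class of $g$.
\end{enumerate}
\end{theorem}

\begin{proof}
The conditions are necessary by the chain rule. For the converse, write $I(h)$ for $(h,J(h))$ in case (1) and for $J(h)$ in case (2). By \ref{notation}(3) we may assume that $I(g)=I(f)=I$ and $g-f\in I$. Then $g-f\in\Delta$.

Let $V\subset\cO_N$ be the affine space which is the image of $f+\Delta$. Let $\Gamma$ be $\cO_N^\times\rtimes G$ in case (1), and the identity component of $G$ in case (2). It is smooth by \ref{stabilizer}. It preserves $V$. In case (1) this is clear, since $f\in\Delta$. In case (2), the class of $f$ in $A$ is killed by all derivations. By \ref{smooth}(2), $\varphi(f)-f\in I$ for $\varphi\in\Gamma(k)$, and this difference lies in $\Delta$ because $J(\varphi(f))=I$.

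For $f'\in f+\Delta$ we have $I(f')\subset I$. Equality means that the standard generators of $I(f')$ span $I/\m I$. This depends only on the image of $f'$ in $V$, and defines a $\Gamma$-stable open subset $U$ of $V$. It contains the images of $f$ and $g$.

Let $f'$ represent a point of $U$, and let $h\in\Delta$. Write $h=uf'+\xi f'$, where $\xi$ is a derivation, $u\in\cO$, and $u=0$ in case (2). Then $\xi f'\in\Delta$. By \ref{derivations}, applied to $f'$, the derivation $\xi$ preserves $I$ and has values in $\m$. So $(u,\xi)$ defines an element of $\Lie(\Gamma)$, which the differential of the orbit map sends to $h$. Hence the orbit map $\Gamma\to V$ of $f'$ is smooth, and its image is open.

All orbits in $U$ are thus open. As $U$ is irreducible, it is a single orbit. So $g$ is congruent modulo $\m^{N+1}$ to a series equivalent to $f$, and we conclude by \ref{notation}(2).
\end{proof}

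\begin{corollary}\label{separable}
Under the hypotheses of \ref{MY}(1), and for $N\geq2\tau$, the stabilizer of $f$ in $\mathcal K_N$ is smooth. Equivalently, the orbit map is separable, and the tangent space to the orbit is the image of $(f)+\m J(f)$ in $\cO_N$.
\end{corollary}

\begin{proof}
Let $(u,\varphi)$ be a point of the stabilizer with values in a $k$-algebra. The chain rule gives $\varphi(I)+\m^N=I+\m^N$, so $\varphi$ preserves $I$. The stabilizer is therefore contained, as a scheme, in the group $\Gamma$ of the last proof. It is a fibre of the smooth map $\Gamma\to V$.
\end{proof}

\begin{example}\label{counter}
Let $g$ be as in \ref{cusp}, with $p\mid Q$. The element $(-1,\xi)$, with $\xi$ as in \ref{cusp}(3), is tangent to the stabilizer of $g$ in $\mathcal K_N$. By \ref{cusp}(2) it is not tangent to the reduced stabilizer. So the conclusion of \ref{separable} fails for $g$.

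To make \ref{MY}(1) fail, we add a singularity in separate variables, as Gaffney and Hauser \cite{GH} do for non-isolated singularities over $\mathbb C$. Put $g'=x'^4+y'^4+z'^4+x'y'z'$ and
\[
f_t=g'(x',y',z')+t\,g(x,y,z),\qquad t\in k^\times .
\]
Since $g\in J(g)$, the ideal $(f_t,J(f_t))$ does not depend on $t$. The common Tjurina algebra is $T=T(g')\otimes T(g)$. By \ref{cusp}(1), its dimension is at most $10(a+b+c-1)$. We claim that \emph{the $f_t$ fall into infinitely many contact classes}.

The automorphisms of $T$ preserve the span of the six quadrics $yz,zx,xy,y'z',z'x',x'y'$. These define nine lines in $\mathbb P^5$, which meet exactly in the six coordinate points. So the identity component of the reduced automorphism group acts diagonally on $\m/\m^2$. If $\varphi$ acts diagonally on $\m/\m^2$, the composite $T(g)\to T\xrightarrow{\varphi}T\to T(g)$ is an automorphism of $T(g)$, and likewise for $g'$. By \ref{cusp}(2), applied to $g$ and $g'$, the automorphisms of $T$ act on $\m/\m^2$ through a finite group.

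If $f_{t'}=u\varphi(f_t)$, the linear part of $\varphi$ lies in this finite group. It carries the cubic form $x'y'z'+t\,xyz$ to a multiple of $x'y'z'+t'xyz$. For given $t$, this leaves finitely many $t'$.
\end{example}

\section{Quasi-homogeneity in positive characteristic}

In characteristic $p$, a relation $\xi f=f$ only provides weights in $\Fp$. Proposition \ref{weights} turns them into positive rational weights.

\begin{theorem}\label{saito}
Let $f\in\m^2$ have finite Tjurina number $\tau$, and suppose that $p>2(r\tau)^3$, with $r$ as in \ref{MY}. The following conditions are equivalent:
\begin{enumerate}
\item[\rm(i)] $f\in J(f)$, that is, $\mu=\tau$.
\item[\rm(ii)] $f$ is right equivalent to a polynomial which is quasi-homogeneous of degree $1$, for rational weights $0<q_i\leq1/2$ with denominators prime to $p$.
\end{enumerate}
\end{theorem}

\begin{proof}
Euler's formula shows that (ii) implies (i). Assume (i). By \ref{notation}(1), giving weight $1/2$ to the variables which are split off, we may assume that $f\in\m^3$ and $n=r\geq1$.

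Write $f=\xi f$. By \ref{derivations}, $\xi$ has values in $\m$, so it acts on $\cO_N$ with $N=2\tau$. The image of $f$ in $\cO_N$ is non-zero and is fixed by the semi-simple part $\xi_s$ of $\xi$. It is thus a common eigenvector for the torus spanned by the $\xi_s^{p^i}$. This torus is spanned by its elements $\theta$ with $\theta^p=\theta$, so one of them satisfies $\theta f=\delta f$ in $\cO_N$ with $\delta\in\Fp^\times$.

Choose coordinates whose classes in $\cO_N$ are eigenvectors of $\theta$, with eigenvalues $w_i\in\Fp$. By \ref{notation}(2) we may replace $f$ by its truncation in degree $\leq2\tau$. Then $f$ is a polynomial, homogeneous of weight $\delta$.

We apply \ref{weights} to $g_i=\partial_if$, with all $\kappa_i=1$ and $e=D=\tau$. This is allowed because $\m^\tau\subset J(f)$. We obtain rational numbers $q_i$, with common denominator $E\leq\tau^2$, such that $w_i=\delta q_i$ and $a_iq_i+q_{i^*}=1$, where $a_i\geq2$.

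Let $q_-$ and $q_+$ be the least and the greatest of the $q_i$. If $q_-\leq0$, these equations give $q_+\geq1-2q_->0$, and then $q_-\leq1-2q_+\leq4q_--1$, which is absurd. So all the $q_i$ are positive, and the same equations give $q_i<1/2$.

Let $x^m$ occur in $f$. The integer $E\,(\sum m_iq_i-1)$ is divisible by $p$. Since $|m|\leq2\tau$, its absolute value is at most $E\tau\leq\tau^3<p$. Hence $\sum m_iq_i=1$.
\end{proof}

\begin{say}\label{sharp}
\emph{The size of the bound.} Let $4\leq a,b,c<p$, with $p$ dividing $Q=abc-ab-bc-ca$. The series $g$ of \ref{cusp} lies in its Jacobian ideal. By \ref{cusp}(2), it is not even contact equivalent to a quasi-homogeneous polynomial. Together with \ref{cusp}(3) and \ref{counter}, this shows that each of the conclusions of \ref{smooth}(1), \ref{MY}(1), \ref{separable} and \ref{saito} fails in characteristic $p$, for a singularity with
\[
r\leq6,\qquad\tau\leq10(a+b+c-1).
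\]

For $(a,b,c)=(s,s+1,s+2)$ we have $Q=s^3-4s-2$. Whenever $s\geq4$ and this number is a prime $p$, we get counterexamples with $\tau\leq10(3s+2)=O(p^{1/3})$. For instance, $s=5,7,9,13$ give $p=103,313,691,2143$. The polynomial $s^3-4s-2$ is irreducible and has no fixed prime divisor, so Bunyakovsky's conjecture predicts infinitely many prime values. Granting this, the exponent $3$ of $\tau$ is optimal.

Without any conjecture, the exponent cannot be less than $2$. For $c=4$ we have
\[
3Q+16=(3a-4)(3b-4).
\]
Fix $0<\epsilon<1/2$ and let $X$ be large. By the Bombieri--Vinogradov theorem \cite[Chapter 28]{Da}, for all but $o(X^{1/2-\epsilon})$ of the moduli $u$ between $X^{1/2-\epsilon}$ and $2X^{1/2-\epsilon}$, every reduced residue class modulo $u$ contains a prime between $X$ and $2X$. So we can find such a modulus $u\equiv5\pmod6$, and such a prime $p$, with $3p+16=uv$ for an integer $v$. Then $v\equiv2\pmod3$. With $a=(u+4)/3$ and $b=(v+4)/3$ we get $Q=p$, and hence counterexamples with $\tau=O(p^{1/2+\epsilon})$.
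\end{say}

\end{document}
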